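\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\seg}{\operatorname{seg}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\CC}{\mathcal{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\bullet}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{A closed formula for Witten's top Chern class}
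\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express Witten's top Chern class as a Chern class of the derived
push-forward of the $r$-th root sheaf, corrected by $r$ times an ordinary
localized top Chern class on the projectivized space of its sections.
This gives a short proof of the theorem of Polishchuk and Vaintrob that
their class is homogeneous and independent of choices. It also shows
that the class has an integral lift, which depends only on $r$ and on the
derived push-forward.
\end{abstract}
\maketitle

\section{Introduction}

Witten's conjecture on the Gelfand--Dickey hierarchies~\cite{W} concerns
families of curves $\pi:\CC\to X$ carrying an $r$-th root $\TT$ of the
canonical bundle. To state it one needs a class of degree $D=-\chi(\TT)$
that serves as the top Chern class of $-R\pi_*\TT$, even when this is not a
vector bundle. Jarvis, Kimura and Vaintrob~\cite{JKV} listed the properties
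such a class should have, and Polishchuk and Vaintrob~\cite{PV} constructed
it. They represent $R\pi_*\TT$ by a complex $C^\bu=[C^0\to C^1]$, attach
to it a $2$-periodic complex of spinors, and multiply the localized Chern
character of the latter by a Todd class. Their main result is that the
product is concentrated in degree $D$ and is independent of the choices
\cite[Theorems 3.2 and 4.3, Section 4.2]{PV}. The axioms were checked
in~\cite{PV} and~\cite{P1}.

Other algebraic constructions followed. Chiodo~\cite{Ch} replaced the graph
construction by $K$-theory and a vanishing theorem for Koszul cohomology.
His class is again given by a Chern character, so its degree is not visible
from the definition. Chang, Li and Li~\cite{CLL} obtained a homogeneous
class from a perfect obstruction theory and the cosection localization of
Kiem and Li~\cite{KL}. They identified it with the class of~\cite{PV}; see
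also Kim and Oh~\cite{KO}. Chen, Janda, Ruan and Sauvaget~\cite{CJRS}
realized it as a reduced virtual cycle on a space of logarithmic maps.
\medskip

We show that the usual top Chern class of a bundle with a section is
enough. The lines in the spaces $H^0(\CC_x,\TT_x)$ form the zero scheme $P$
of a section $\alpha$ of $C^1(1)$ on $\rho:\P(C^0)\to X$. By Serre duality,
near $P$ this section lies in a subbundle $K$ with quotient $\OO(r)$.
Our formula for Witten's class is
\begin{equation}\label{formula}
c_D(-R\pi_*\TT)\cap[X]\;-\;r\,\rho_*\bigl(e(K,\alpha)\cap[\P(C^0)]\bigr),
\end{equation}
where $e(K,\alpha)$ is the top Chern class of $K$ localized to $P$. This
expression is visibly homogeneous and integral, and its invariance under
quasiisomorphisms is an instance of the Whitney formula.
\medskip

Section~\ref{tools} lists the facts we need from Fulton's book.
In Section~\ref{class} we take \eqref{formula} as a definition and prove
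that it is independent of choices; this completes the construction.
Section~\ref{comparison} shows, directly from the definition in~\cite{PV},
that we have obtained the same class. On the way it proves the homogeneity
theorem of~\cite{PV} for arbitrary orthogonal bundles. The axioms are
treated in Section~\ref{curves}. We take only definitions from~\cite{PV}.
In particular, its theorem on isotropic reduction and its properties of
periodic complexes are not needed, and we do not reprove them.
\medskip

Polishchuk~\cite{P2} studied the difference between Witten's class and the
Chern class over smooth curves, and asked for a formula for it valid over
stable curves. The closest result we know is the relation
$[\mathcal{U}]^{\mathrm{vir}}=[\mathcal{U}]^{\mathrm{red}}
+r[\Delta_{\max}]^{\mathrm{red}}$
between virtual cycles of spaces of logarithmic maps \cite{CJRS,CJR};
formula~\eqref{formula} is an analogue of it for a projective bundle.
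Several devices in Section~\ref{comparison} are borrowed.
Lemma~\ref{koszul} adapts the calculation for Koszul complexes
in~\cite{BFM}. Blowing up until an isotropic section lies in a Lagrangian
occurs in the proof of \cite[Theorem 3.3]{PV}, and related methods are used
for square root Euler classes \cite{EG,OT,KP,KORT}. The blow-up of the zeros
of a cosection comes from~\cite{KL}, and was applied to the graph
construction in~\cite{CLL,KO}.
\medskip

\noindent
{\em Conventions.\/}
We work with separated schemes of finite type over $\C$ and fix $r\ge2$.
A variety is an integral scheme, and a {\em modification\/} is a proper
birational morphism of varieties. The bundle $\P(F)$ parametrizes lines in
$F$, and $h=c_1(\OO(1))$. Pull-backs of bundles are usually not indicated.
We write $A^*$ for the bivariant Chow groups of \cite[Ch.\ 17]{F}. A
bivariant class is determined by its values on the fundamental classes of
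varieties mapping to the base, so identities can be checked on these.

\section{Localized top Chern classes}\label{tools}

Let $s$ be a section of a bundle $F$ of rank $n$ on $Y$, with zero scheme
$Z=Z(s)$. The refined Gysin map $0_F^!$ of the zero section, pulled back by
$s$, is a class $e(F,s)\in A^n(Z\to Y)$. It depends only on a neighborhood
of $Z$, and its image in $A^n(Y)$ is $c_n(F)$; see
\cite[Sections 6.2 and 14.1]{F}.
If $Y$ is a variety and $N\subset F|_Z$ is the normal cone of $Z$, then
\begin{equation}\label{segre}
e(F,s)\cap[Y]=0_F^![N]=\{c(F)\cap\seg(Z,Y)\}_{\dim Y-n},
\end{equation}
where $\seg$ is the Segre class \cite[Prop.\ 6.1]{F}. For a regular section
this is $[Z]$.

Given an exact sequence of bundles $0\to F'\to F\to F''\to0$, let $s''$ be
the image of $s$ in $F''$, and $s'$ the induced section of $F'$ over
$Z(s'')$. Functoriality of Gysin maps \cite[Thm.\ 6.5]{F}, applied to
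$Y\subset F'\subset F$, gives the Whitney formula
\begin{equation}\label{whitney}
e(F,s)=e(F',s')\cdot e(F'',s'').
\end{equation}

Finally, let $C^0$ and $C^1$ be bundles of ranks $m$ and $n$ on $X$, and
$\rho:\P(C^0)\to X$ the projection. We have
$c_n(C^1(1))=\sum c_i(C^1)h^{n-i}$, and $h^k$ pushes forward to
$c_{k-m+1}(-C^0)$. Hence for $j\ge0$ and $\gamma\in A_*(X)$,
\begin{equation}\label{push}
\rho_*\bigl(h^j\,c_n(C^1(1))\cap\rho^*\gamma\bigr)
=c_{n-m+1+j}(C^1-C^0)\cap\gamma .
\end{equation}

\section{The top Chern class of a two-term complex}\label{class}

\subsection{Definition}\label{definition}

Let $C^\bu=[C^0\xrightarrow{d}C^1]$ be a complex of bundles of ranks $m$ and
$n$ on a scheme $X$, and put $D=n-m$. By a {\em form\/} on $C^\bu$ we mean a
chain map $\tau:\Sym^rC^\bu\to\OO_X[-1]$, that is, a map
$$\tau:\Sym^{r-1}C^0\otimes C^1\to\OO_X
\quad\text{with}\quad \tau(v^{r-1}\otimes dv)=0 .$$
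It is {\em nondegenerate\/} if for every point $x\in X$ and every nonzero
$v\in H^0(C^\bu|_x)$ the functional $\tau(v^{r-1}\otimes-)$ on
$H^1(C^\bu|_x)$ is nonzero. These are the hypotheses of
\cite[Section 4.1]{PV}.

On $\rho:\P=\P(C^0)\to X$ the expressions $dv$ and $\tau(v^{r-1}\otimes-)$
define maps
$$\OO\xrightarrow{\ \alpha\ }C^1(1)\xrightarrow{\ \beta\ }\OO(r),
\qquad \beta\alpha=0 .$$
Nondegeneracy says precisely that $\beta$ is surjective along $P=Z(\alpha)$.
So near $P$ the kernel $K$ of $\beta$ is a subbundle of rank $n-1$, and
$\alpha$ is a section of $K$. Since $P$ is proper over $X$, the rule
$$\delta(C^\bu)\cap\gamma=\rho_*\bigl(e(K,\alpha)\cap\rho^*\gamma\bigr)$$
defines a bivariant class on $X$ of degree $(n-1)-(m-1)=D$. We set
\begin{equation}\label{def}
w(C^\bu)=c_D(C^1-C^0)-r\,\delta(C^\bu)\ \in A^D(X).
\end{equation}

\subsection{Invariance}

Our notation is justified by the first part of the next theorem.

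\begin{thm}\label{main}
Let $\tau$ be a nondegenerate form on $C^\bu$.
\begin{enumerate}
\item[(i)] The class $w(C^\bu)$ is independent of $\tau$.
\item[(ii)] If $f:\ov C^\bu\to C^\bu$ is a quasiisomorphism of two-term
complexes of bundles, then $w(\ov C^\bu)=w(C^\bu)$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) By \eqref{segre}, for every variety $W\to X$ we have
\begin{equation}\label{closed}
\delta(C^\bu)\cap[W]=\rho_*\left\{\frac{c(C^1(1))}{1+rh}
\cap\seg(P_W,\P_W)\right\}_{\dim W-D},
\end{equation}
and $\tau$ does not appear on the right.

(ii) The map $f$ is a quasiisomorphism on every fiber, so the pull-back of
$\tau$ is nondegenerate. The first term of \eqref{def} is the same for both
complexes, and we have to compare the classes $\delta$.

Suppose first that $f$ is a termwise inclusion of subbundles, so that the
quotient complex is $[A\xrightarrow{\id}A]$ for a bundle $A$. The image of
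$\alpha$ in $A(1)$ is the regular section cutting out
$\ov\P=\P(\ov C^0)\subset\P$. Hence $P=\ov P$, and near $P$ the map $\beta$
is already surjective on $\ov C^1(1)$. We obtain there an exact sequence
$$0\to K\cap\ov C^1(1)\to K\to A(1)\to0,$$
whose first term restricts to $\ov K$ on $\ov\P$. Now \eqref{whitney} gives
$e(K,\alpha)\cap[\P_W]=e(\ov K,\ov\alpha)\cap[\ov\P_W]$, as required.

In general, pull $\tau$ back to
$C^\bu\oplus[\ov C^1\xrightarrow{\id}\ov C^1]$. The case just treated applies
to the inclusion of $C^\bu$ in this complex. It also applies to the map
from $\ov C^\bu$ with components $(f^0,\ov d)$ and $(f^1,\id)$, which is
injective on fibers because $f$ is injective on each $H^0(\ov C^\bu|_x)$.
\end{proof}

\subsection{Forms in the derived category}\label{derived}

Nondegeneracy involves only the cohomology of the fibers, so it makes sense
for a morphism $\tau:\Sym^rC^\bu\to\OO_X[-1]$ in $D^b(X)$. To handle this
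case we use Jouanolou's lemma \cite[Lemme 1.5]{J}: over a quasi-projective
$X$ there is a torsor $j:X'\to X$ under a vector bundle such that $X'$ is
affine. Such a torsor is the complement of a hyperplane subbundle in a
projective bundle. Therefore $j^*:A_*(X)\to A_*(X')$ is bijective, and stays
so after any base change \cite[Prop.\ 1.8, Thm.\ 3.3]{F}.

\begin{thm}\label{mainderived}
Let $X$ be quasi-projective, and let $C^\bu$ admit a nondegenerate form in
$D^b(X)$. Then \eqref{def} and \eqref{closed} define a class
$w(C^\bu)\in A^D(X)$. It commutes with base change, and depends only on $r$
and on the isomorphism class of $C^\bu$ in $D^b(X)$.
\end{thm}

\begin{proof}
Bundles on $X'$ are projective, so a morphism in $D^b(X')$ between bounded
complexes of bundles is represented by a chain map. Thus $w(j^*C^\bu)$ is
defined. The operation
$\gamma\mapsto(j^*)^{-1}\bigl(w(j^*C^\bu)\cap j^*\gamma\bigr)$
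is bivariant, because $j^*$ commutes with push-forwards, flat pull-backs and
Gysin maps. It is given by \eqref{def} and \eqref{closed}, because Segre
classes commute with flat pull-back \cite[Prop.\ 4.2]{F}. These formulas
are compatible with base change. An isomorphism in $D^b(X)$ is represented
on $X'$ by a quasiisomorphism, to which Theorem~\ref{main} applies.
\end{proof}

\section{Comparison with the graph construction}\label{comparison}

\subsection{The localized Chern character}

Let $E$ be an orthogonal bundle of rank $2n$ on $Y$ with an isotropic
section $s$, and let $Z=Z(s)$. Let $S=S^+\oplus S^-$ be a spinor bundle,
that is, a $\Z/2$-graded Clifford module of rank $2^n$. We recall the class
$\ch(E,s,S)\in A^*(Z\to Y)_\Q$ of \cite[Sections 2.2 and 3.1]{PV}; the
definition is written out in \cite[Section 2.1]{KO}. Its value on a variety
mapping to $Y$ is computed from the pulled back data, so let $Y$ be a
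variety.

Let $G\to Y$ parametrize pairs of subspaces $\xi^\pm\subset S$ of dimensions
$\rk S^\pm$. The graphs of $\lambda s:S^\pm\to S^\mp$ embed
$Y\times\mathbb{A}^1$ in $G\times\P^1$; denote the closure by $\Gamma$. Over
$Y\setminus Z$ the fiber $\Gamma_\infty$ is the section
$\xi^+=\xi^-=\ker s$. If $\Gamma'$ is the closure of this section and
$\eta:G|_Z\to Z$ is the projection, then
$$\ch(E,s,S)\cap[Y]=\eta_*\bigl((\ch\xi^+-\ch\xi^-)\cap
([\Gamma_\infty]-[\Gamma'])\bigr).$$
A modification of $Y$ induces modifications of $\Gamma$ and $\Gamma'$. By
the projection formula, this class may therefore be computed on any
modification and pushed forward.

\subsection{Sections of a Lagrangian}

Let $L\subset E$ be a Lagrangian, that is, an isotropic subbundle of rank
$n$. Then $S$ is locally free of rank one over $\Lambda^\bu L$, as one sees
on the fibers. So $S_L=S/LS$ is an even or odd line bundle, and $S$ has a
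filtration with associated graded $\Lambda^\bu L\otimes S_L$. Counting the
Chern character of an odd bundle with a minus sign, put
$$u(L)=(-1)^n\ch(S_L)\td(L^\vee)^{-1},$$
and let $\eps(L)=\pm1$ be the constant term of $u(L)$.

\begin{lem}\label{unit}
The class $\eps(L)u(L)$ is the same for all Lagrangians $L\subset E$.
\end{lem}

\begin{proof}
We have $\td(E)=\td(L)\td(L^\vee)=e^{c_1(L)}\td(L^\vee)^2$, and the
filtration gives $c_1(S^+\oplus S^-)=2^{n-1}\bigl(2c_1(S_L)+c_1(L)\bigr)$.
Hence
$$u(L)^2=\exp\bigl(2^{1-n}c_1(S^+\oplus S^-)\bigr)\td(E)^{-1}.$$
A square root with constant term $1$ is unique.
\end{proof}

\begin{lem}\label{koszul}
If $s$ is a section of $L$, then $\ch(E,s,S)=u(L)\,e(L,s)$.
\end{lem}

\begin{proof}
Let $L\oplus\OO$ act on $\wt S=S\oplus S$, with the parity of the second
summand reversed, by
$$(l,t)\cdot(x,y)=(lx-ty,\,-ly).$$
This makes $\wt S$ locally free of rank one over
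$\Lambda^\bu(L\oplus\OO)$, and its coinvariants are $S_L$ with the parity
reversed. On $T=\P(L\oplus\OO)$, with quotient bundle
$Q=(L\oplus\OO)/\OO(-1)$, the kernel of the action of $\OO(-1)$ is therefore
the graded subbundle $\OO(-1)\cdot\wt S$. It has a filtration with
associated graded $\OO(-1)\otimes\Lambda^\bu Q\otimes S_L$, where the two
changes of parity have cancelled. Its even and odd parts define a map
$g:T\to G$, and by \cite[Ex.\ 3.2.5]{F},
\begin{equation}\label{xi}
g^*(\ch\xi^+-\ch\xi^-)=(-1)^n\ch(S_L)\,e^{-h}\td(Q^\vee)^{-1}c_n(Q).
\end{equation}

At the point $(l:1)$ the kernel is the graph of $l$. So $g$ maps the closure
of $\{((\lambda s:1),\lambda)\}\subset T\times\P^1$ birationally onto
$\Gamma$. This closure is the deformation to the normal cone $N$ of $Z$,
and its fiber at infinity is $[\P(N\oplus1)]+[\Bl_ZY]$
\cite[Remark 5.1.1]{F}. The second summand pushes forward to $[\Gamma']$,
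whence
$$[\Gamma_\infty]-[\Gamma']=g_*[\P(N\oplus1)].$$
The section $(0,1)$ of $Q$ cuts out the zero section of $L\subset T$. So
$c_n(Q)\cap[\P(N\oplus1)]$ is the class $0_L^![N]=e(L,s)\cap[Y]$, placed on
the zero section. There $Q=L$ and $h=0$, and the remaining factors of
\eqref{xi} restrict to $u(L)$.
\end{proof}

These two lemmas already give \cite[Theorem 3.2]{PV}.

\begin{thm}\label{purity}
For every isotropic section $s$ and every Lagrangian $L\subset E$, the class
$u(L)^{-1}\ch(E,s,S)$ is homogeneous of degree $n$.
\end{thm}

\begin{proof}
Let $Y$ be a variety. At its generic point $s$ lies in the Lagrangian
$(L\cap s^\perp)+\langle s\rangle$. The closure of this point in the
Grassmannian bundle of $E$ is a modification $\mu:Y'\to Y$, on which the
tautological bundle $L'$ is a Lagrangian containing $s$. By the two lemmas,
\begin{equation}\label{pure}
u(L)^{-1}\ch(E,s,S)\cap[Y]
=\eps(L)\eps(L')\,\mu_*\bigl(e(L',s)\cap[Y']\bigr),
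\end{equation}
and this has dimension $\dim Y-n$.
\end{proof}

Note that \eqref{pure} holds for any modification with a Lagrangian $L'$
containing $s$.

\subsection{The two classes agree}

Return to a complex $C^\bu$ on $X$ with a nondegenerate form $\tau$. The
formulas of Section~\ref{definition} define $\alpha$ and $\beta$ on
$\ov V=\P(C^0\oplus\OO)$. This is the union of the total space $V$ of $C^0$,
where $\OO(1)$ is trivialized, and the divisor $\P$ at infinity. The
common zeros of $\alpha$ and $\beta$ on $\ov V$ are the points of the zero
section $X\subset V$.

Over $V$ take $E=C^1\oplus(C^1)^\vee$, $s=(\alpha,\beta)$ and
$S=\Lambda^\bu(C^1)^\vee$, on which $C^1$ acts by contraction. The class of
Polishchuk and Vaintrob is given, for a variety $X$, by
$$c(C^\bu,\tau)\cap[X]=\td(C^1)\ch(E,s,S)\cap[V].$$
For the Lagrangian $C^1$ the coinvariants are $\Lambda^n(C^1)^\vee$, so
$u(C^1)=\td(C^1)^{-1}$. Thus \eqref{pure} says that for every modification
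$\mu:V'\to V$ with a Lagrangian $L$ containing $s$,
\begin{equation}\label{pv}
c(C^\bu,\tau)\cap[X]=\eps(L)\,\mu_*\bigl(e(L,s)\cap[V']\bigr).
\end{equation}

\begin{thm}\label{agree}
One has $c(C^\bu,\tau)=w(C^\bu)$ in $A^*(X)_\Q$.
\end{thm}

\begin{proof}
Let $X$ be a variety. By \eqref{push} for $C^0\oplus\OO$, the class
$c_n(C^1(1))\cap[\ov V]$ pushes forward to $c_D(C^1-C^0)\cap[X]$.
If $\beta=0$, then $P$ is empty, and the claim is \eqref{pv} with $L=C^1$.

Otherwise let $Y\to\ov V$ be the blow-up of the zero scheme of $\beta$, with
exceptional divisor $B$ and projection $q:Y\to X$. On $Y$ we have an exact
sequence of bundles
$$0\to K\to C^1(1)\xrightarrow{\ \beta\ }\OO(r)\otimes\OO(-B)\to0,$$
and $\alpha$ is a section of $K$. The blow-up is an isomorphism near $P$,
so $K$ extends the bundle of Section~\ref{definition}.

Over $V$, the bundle $K\oplus\OO(B)$ with its section $(\alpha,1)$ is the
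Lagrangian $L=K\oplus(C^1/K)^\vee$ with the section $s$. Here
$S_L=\Lambda^{n-1}K^\vee$, so $\eps(L)=-1$. The section $(\alpha,1)$ has no
zeros over $\P$. Therefore \eqref{pv} and the exact sequence give
\begin{align*}
c(C^\bu,\tau)\cap[X]
&=-q_*\bigl(c_1(\OO(B))\,c_{n-1}(K)\cap[Y]\bigr)\\
&=q_*\bigl(c_n(C^1(1))\cap[Y]\bigr)
-r\,q_*\bigl(h\,c_{n-1}(K)\cap[Y]\bigr).
\end{align*}
The first term is $c_D(C^1-C^0)\cap[X]$. In the second, represent
$h\cap[Y]$ by the preimage of $\P$, and localize $c_{n-1}(K)$ on it by
$\alpha$. Since $\alpha$ vanishes there only on $P$, the push-forward is
$\delta(C^\bu)\cap[X]$.
\end{proof}

Together with Theorems~\ref{main} and~\ref{mainderived}, this proves the
main result of~\cite{PV}: the class $c(C^\bu,\tau)$ has degree $D$, and is
unchanged by homotopies, quasiisomorphisms and, for quasi-projective $X$,
isomorphisms in the derived category.

\section{Spin curves}\label{curves}

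\subsection{Witten's class}

Let $\pi:\CC\to X$ be a family of prestable curves, possibly disconnected,
with $X$ quasi-projective. Let $\TT$ be a flat family of torsion-free
sheaves of rank one, with a map $b:\TT^r\to\omega=\omega_{\CC/X}$ that is
nonzero at the generic points of every fiber. An $r$-spin structure of
non-negative type provides such data.

Multiplication and the trace give a morphism
$\tau:\Sym^rR\pi_*\TT\to\OO_X[-1]$ in $D^b(X)$. A nonzero
$v\in H^0(\TT_x)$ is nonzero at some generic point, so
$b(v^{r-1}\otimes-):\TT_x\to\omega_x$ is nonzero. By Serre duality $\tau$ is
nondegenerate. Theorem~\ref{mainderived} now yields a class
$$w(\TT)=w(R\pi_*\TT)\in A^{-\chi(\TT)}(X),$$
and by Theorem~\ref{agree} its image in $A^*(X)_\Q$ is the class $c(\TT,b)$
of~\cite{PV}.

\subsection{Examples}

\

1. If $H^0(\TT_x)=0$ for all $x$, then $P$ is empty and $w(\TT)$ is the top
Chern class of $R^1\pi_*\TT$. This is the convexity axiom, with the sign
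convention of~\cite{PV}.
\medskip

2. Let $X$ be a point and $h^0(\TT)=h^1(\TT)=m$. We can take $d=0$, and then
$$w(\TT)=1-r\int_{\P^{m-1}}\frac{(1+h)^m}{1+rh}=(1-r)^m .$$
This gives the parity of a theta characteristic when $r=2$, and $1-r$ for
the trivial root on an elliptic curve, as in \cite[Section 5.3]{PV}.

\subsection{Factorization}

The class $w(\TT)$ commutes with base change and depends only on
$R\pi_*\TT$. In particular, $w(\TT')=w(\TT)$ whenever $f:\CC'\to\CC$ is a
map of families with $Rf_*\TT'\simeq\TT$. This covers restriction to strata,
normalization of nodes at which $\TT$ is not locally free, and forgetting a
marked point of type $0$. The axiom on disconnected curves is the next
proposition. From now on we pass to the torsor of Section~\ref{derived}
whenever chain maps are needed.

\begin{prop}
If $C_1^\bu$ and $C_2^\bu$ carry nondegenerate forms, then
$w(C_1^\bu\oplus C_2^\bu)=w(C_2^\bu)\,w(C_1^\bu)$ in $A^*(X)_\Q$.
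\end{prop}

\begin{proof}
Let $X$ be a variety, and use the sum of the two forms. As in
Theorem~\ref{purity}, choose a modification $Y_1\to V_1$ with a Lagrangian
$L_1$ containing $s_1$, and then a modification $Y\to Y_1\times_XV_2$ with a
Lagrangian $L_2$ containing $s_2$. By \eqref{pv} and Theorem~\ref{agree} over
the base $Y_1$, the class $\eps(L_2)e(L_2,s_2)\cap[Y]$ pushes forward to
$w(C_2^\bu)\cap[Y_1]$. Apply $\eps(L_1)e(L_1,s_1)$ to both classes and push
forward to $X$. The first becomes $w(C_1^\bu\oplus C_2^\bu)\cap[X]$, by
\eqref{whitney} and \eqref{pv} for $L_1\oplus L_2$. The second becomes
$w(C_2^\bu)w(C_1^\bu)\cap[X]$, because $w(C_2^\bu)$ is bivariant.
\end{proof}

\subsection{Descent}

\begin{prop}\label{sub}
Let $C^\bu$ carry a nondegenerate form, and let $\ov C^0\subset C^0$ be a
subbundle with quotient $A$ of rank $k$. Then $\ov C^\bu=[\ov C^0\to C^1]$
satisfies $w(\ov C^\bu)=c_k(A)\,w(C^\bu)$.
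\end{prop}

\begin{proof}
Define $\delta_j$ as $\delta(C^\bu)$ with a factor $h^j$ inserted. By
\eqref{whitney} we have $e(C^1(1),\alpha)=rh\,e(K,\alpha)$, so \eqref{push}
gives $r\delta_j=c_{D+j}(C^1-C^0)$ for $j\ge1$. Since $\P(\ov C^0)$ is cut
out by a regular section of $A(1)$, we have
$\delta(\ov C^\bu)=\sum_{j=0}^kc_{k-j}(A)\delta_j$. Hence
$$w(\ov C^\bu)=\sum_{j=0}^kc_{k-j}(A)\bigl(c_{D+j}(C^1-C^0)-r\delta_j\bigr)
=c_k(A)\,w(C^\bu).$$
\end{proof}

Let $\sigma$ be a section of $\pi$ along which $\pi$ is smooth and $\TT$ is
locally free, and put $A=\sigma^*\TT$. Over an affine base the evaluation
$R\pi_*\TT\to A$ is given by a map $C^0\to A$. We make it surjective by
adding $[A\xrightarrow{\id}A]$ to $C^\bu$. Its kernel then represents
$R\pi_*\TT(-\sigma)$, and we obtain the descent axiom
$$w(\TT(-\sigma))=c_1(\sigma^*\TT)\,w(\TT).$$

\subsection{Vanishing}

The two remaining axioms were established by Polishchuk~\cite{P1}, the first
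of them having been checked in~\cite{PV} for $r=2$. We follow his idea of
using a $\tau$ that fails to be a form by a product of linear functions.

\begin{lem}\label{product}
Let $[\wt C^0\xrightarrow{d}C^1]$ be a complex of bundles, $A$ a line bundle
with $A^r\simeq\OO_X$, and $\ell_1,\dots,\ell_r:\wt C^0\to A$ surjections.
Suppose that $\tau:\Sym^{r-1}\wt C^0\otimes C^1\to\OO_X$ satisfies
$$\tau(v^{r-1}\otimes dv)=\ell_1(v)\cdots\ell_r(v)$$
and is nondegenerate on each $C_i^\bu=[\ker\ell_i\to C^1]$. Then
$\sum_iw(C_i^\bu)=0$.
\end{lem}

\begin{proof}
On $\P(\wt C^0)$ the section $\beta\alpha$ of $\OO(r)$ has divisor
$\sum\P(\ker\ell_i)$. This divisor contains $Z(\alpha)$, so $\beta$ is
surjective near $Z(\alpha)$. For a variety $X$, formula \eqref{whitney} gives
$$e(C^1(1),\alpha)\cap[\P(\wt C^0)]=\sum_ie(K,\alpha)\cap[\P(\ker\ell_i)].$$
By \eqref{push} we get $\sum\delta(C_i^\bu)=c_D(C^1-\wt C^0)$, where $D$ is
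the degree of $w(C_i^\bu)$. On the other hand
$\sum c_D(C^1-\ker\ell_i)=r\,c_D(C^1-\wt C^0)$, because $rc_1(A)=0$.
\end{proof}

\begin{thm}
Let $\pi$ be projective, as it is for stable pointed curves, and let
$\sigma$ be a section along which $\TT$ is locally free.
\begin{enumerate}
\item[(i)] If $\pi$ is smooth along $\sigma$, and $b$ identifies $\TT^r$ with
$\omega(-(r-1)\sigma)$ near $\sigma$, then $r\,w(\TT)=0$.
\item[(ii)] If $\sigma$ is a node obtained by gluing two sections, and $b$ is
an isomorphism near $\sigma$, then $\sum_{\zeta^r=1}w(\TT_\zeta)=0$, where
$\TT_\zeta$ is $\TT$ with its gluing at $\sigma$ multiplied by $\zeta$.
\end{enumerate}
\end{thm}

\begin{proof}
In case (i) put $\wt\TT=\TT(\sigma)$, $\wt\omega=\omega(\sigma)$ and
$A=\sigma^*\wt\TT$, and let each $\ell_i:\wt\TT\to\sigma_*A$ be the
evaluation. In case (ii) let $\nu$ separate the two branches. Put
$\wt\TT=\nu_*\nu^*\TT$, $\wt\omega=\nu_*\nu^*\omega$ and $A=\sigma^*\TT$, and
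let the $\ell_i$ be the maps $\ev_1-\zeta\ev_2$. In both cases the total
residue gives an exact sequence
$$0\to\omega\to\wt\omega\xrightarrow{\ \res\ }\sigma_*\OO_X\to0,$$
and $b$ extends to a map $\wt\TT^r\to\wt\omega$ with
$\res b(t^r)=\prod\ell_i(t)$ in $A^r\simeq\OO_X$. By the residue theorem on
the fibers, the connecting map $\OO_X\to R^1\pi_*\omega$ followed by the
trace is a unit $a$. We must show that $\sum w(\ker\ell_i)=0$.

We may take $X$ affine. Twist an ample bundle on $\CC$ so that it is trivial
along $\sigma$. A high power then has a section with no zeros on $\sigma$, so
$\sigma$ lies in an affine open set. Complete this set to a finite cover by
affine open sets disjoint from $\sigma$, and write $\check C$ for the ordered
\v Cech complex; thus $\check C(\sigma_*A)=A$. Choose a quasiisomorphism
$\wt C^\bu=[\wt C^0\to C^1]\to\check C(\wt\TT)$. After adding a summand
$[F\xrightarrow{\id}F]$ with $F$ free, we may assume that every $\ell_i$ is
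surjective on $\wt C^0$. Then $C_i^\bu$ represents $R\pi_*\ker\ell_i$.

The symmetrized cup product is a chain map
$\Sym^r\wt C^\bu\to\check C(\wt\omega)$. Its composition with $\res$ is the
surjection $\lambda:v^r\mapsto\prod\ell_i(v)$. So the complex of bundles
$\ker\lambda$ maps to $\check C(\omega)$, and the composition with the trace
is represented by a chain map $\tau:\ker\lambda\to\OO_X[-1]$. Its restriction
to $\Sym^rC_i^\bu$ represents the form of the sheaf $\ker\ell_i$, and so is
nondegenerate. In degree $1$ the complex $\ker\lambda$ is
$\Sym^{r-1}\wt C^0\otimes C^1$, and naturality of connecting maps gives
$$\tau(r\,v^{r-1}\otimes dv)=a\,\lambda(v^r).$$
Lemma~\ref{product} applies to $ra^{-1}\tau$.
\end{proof}

\end{document}
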